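\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\title{Simple and even ground states of Weil's quadratic form\\ on arbitrarily large intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $a>0$, let $\mu_1(a)\le\mu_2(a)\le\cdots$ be the eigenvalues of Weil's quadratic form restricted to functions supported in $[-a,a]$. The approach of Connes, Consani and Moscovici to the Riemann hypothesis lets $a\to\infty$, and it requires $\mu_1(a)$ to be simple with an even eigenfunction. This property had been proved for small $a$ and for $a=0.8$.

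We prove, with no hypothesis on the zeros of $\zeta$, that it holds for all $a$ in an unbounded open set. This suffices for the passage to the limit, although we do not obtain the property for every $a$. We also prove that each $\mu_n(a)$ is simple outside a discrete set of values of $a$. For a real Dirichlet character, the ground state can be odd for all large $a$ only if the $L$-function has a real zero in $[1/2,1)$.

Both results come from a variation formula for truncated convolution forms which uses no boundary values. It shows in particular that, for any even locally integrable real kernel, all non-zero eigenvalues on an interval are simple except for countably many lengths.
\end{abstract}

\section{Introduction}

\paragraph{Background and related work.}
For a real function $u$ with compact support, put $h_u(x)=\int u(x+y)u(y)\dd y$. Weil's quadratic form is
\begin{equation}\label{eq:weil}
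\begin{aligned}
Q(u)={}&\frac1{2\pi}\int_\R\Big(\re\psi\big(\tfrac14+\tfrac{it}2\big)-\log\pi\Big)|\hat u(t)|^2\dd t\\
&-2\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,h_u(\log n)+2\int_\R h_u(x)\cosh\frac x2\dd x,
\end{aligned}
\end{equation}
where $\psi=\Gamma'/\Gamma$ and $\Lambda$ is the von Mangoldt function. The Riemann hypothesis (RH) is equivalent to the positivity of $Q$ on $C_c^\infty(\R)$ \cite{weil}. The restriction of $Q$ to $L^2(-a,a)$ was studied by Yoshida \cite{yoshida}, Bombieri \cite{bombieri}, and Connes and Consani \cite{cc}. It is the form denoted by $QW_\lambda$, with $\lambda=e^a$, in \cite{ccm}. It is closed and bounded below, and has discrete spectrum $\mu_1(a)\le\mu_2(a)\le\cdots$ \cite[Theorem~3.6]{ccm}. We are concerned with the property
\begin{equation}\label{eq:ES}\tag{ES}
\mu_1(a)\text{ is simple and its eigenfunction is even.}
\end{equation}

Connes and van Suijlekom \cite{cvs} proved that under \eqref{eq:ES} the Fourier transform of the ground state has only real zeros. Connes, Consani and Moscovici \cite{ccm} used a finite-dimensional version of \eqref{eq:ES} to build self-adjoint operators whose spectra are numerically very close to the first zeros of $\zeta(\frac12+it)$. They conjecture that the Fourier transforms of the ground states, suitably normalized, converge to Riemann's function $\Xi$ as $a\to\infty$. By Hurwitz's theorem this would prove RH. Two steps are missing from this argument \cite[Section~8]{ccm}. The first is \eqref{eq:ES}, and the second is the convergence.

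Suzuki \cite[Theorem~1.4]{suzuki26} proved \eqref{eq:ES} for sufficiently small $a$, where $Q$ is a perturbation of a Dirichlet form. Zhu \cite{zhu} certified it by computer at $a=0.8$. Larger values have been examined numerically, for instance in \cite{acl}. We know of no earlier proof of \eqref{eq:ES}, or of simplicity alone, for an unbounded set of $a$. The last term of \eqref{eq:weil} has the wrong sign for a Perron--Frobenius argument. Perturbation theory is also hard to use, since under RH the lowest eigenvalue is positive but doubly exponentially small in $a$ (see \cite{ck} for an upper bound).

For a convolution operator with square integrable kernel, Vittal Rao \cite{rao} related the derivative of an eigenvalue with respect to the length of the interval to the squared endpoint value of an eigenfunction. If the kernel is homogeneous, this derivative is known by scaling. All normalized eigenfunctions of one eigenvalue then have endpoint values of the same modulus, which forces simplicity. Tian \cite{tian} proved simplicity in this way for the kernel $|x|^{-\rho}$, $0<\rho<1$. Fall, Ghimenti, Micheletti and Pistoia \cite{fgmp} used a Pohozaev identity to the same end for the fractional Laplacian. These arguments do not apply to \eqref{eq:weil}, which has no scaling law and whose symbol oscillates.

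\paragraph{Introduction to the results.}
Our main result, Theorem~\ref{th:weil}, is unconditional. It states that \eqref{eq:ES} holds on an unbounded open set of $a$, and that each $\mu_n(a)$ is simple outside a discrete set. Hurwitz's theorem needs only a sequence $a_j\to\infty$, so this supplies the first missing step in the form in which it is used. We do not prove \eqref{eq:ES} for every $a$, and we prove nothing about the second step.

The method is to vary the length of the interval. We replace the endpoint value of an eigenfunction by a vector, its \emph{defect}, which measures how far it is from being an eigenfunction on a nearby interval. The squared norm of the defect is asymptotic to the displacement of the eigenvalue. Since integration is a compact operator, the primitive of an eigenfunction has a defect of smaller order. This has two consequences.

First, a multiple eigenvalue always has two eigenfunctions of the form $v$ and $v'$. Their defects would have to be both comparable and of different orders if the lengths with a multiple eigenvalue accumulated. So these lengths are isolated.

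Second, the primitive of an odd ground state solves the extremal problem
\[
m(a)=\inf\Big\{Q(w)-\mu_1(a)\|w\|^2\ :\ \supp w\subset[-a,a],\ \int w=1\Big\}.
\]
Its small defect implies that $m(a)$ increases, at a definite rate, for as long as the ground state stays odd. If this went on for all large $a$, then $Q(\ind_{[-a,a]})$ would grow at least like $a^2$. By Landau's theorem, $\zeta$ would then have a real zero in $[1/2,1)$, which it does not.

\paragraph{Organization.}
Section~\ref{sec:main} contains the statements, first for general convolution forms, then for Weil's form, and then for Dirichlet $L$-functions. Section~\ref{sec:general} proves the general results and Section~\ref{sec:arith} the arithmetic ones. A Laplace transform is computed in Appendix~\ref{app}.

\paragraph{Notations.}
Functions of $x$ are real valued and defined on all of $\R$, and derivatives are taken in the sense of distributions on $\R$. Our forms are real, so allowing complex functions changes no multiplicity. We put $\hat u(t)=\int u(x)e^{-itx}\dd x$, so that $\hat u(0)=\int u$. The inner product and norm of $L^2(\R)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For a symmetric bilinear form $q$ we write $q(u)=q(u,u)$ and $q_\nu(u,w)=q(u,w)-\nu\langle u,w\rangle$. A \emph{ground state} is an eigenfunction for the lowest eigenvalue. The letter $K$ stands for positive constants whose value may change.

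\section{Main theorems}\label{sec:main}

\subsection{Spectral properties of truncated convolution forms}

Let $\sigma:\R\to\R$ satisfy the following assumptions.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*}]
\item\label{A1} The function $\sigma$ is even and continuous, and $\sigma(t)\to\sigma_\infty\in(-\infty,+\infty]$ as $|t|\to\infty$.
\item\label{A2} We have $1+|\sigma(st)|\le K(1+|\sigma(t)|)$ for all $t\in\R$ and $1\le s\le2$.
\end{enumerate}
Then $\sigma$ is bounded below and grows at most polynomially. Let $\Hs_a$ be the Hilbert space of all $u\in L^2(\R)$ supported in $[-a,a]$ with $\int(1+|\sigma|)|\hat u|^2<\infty$. It contains $C_c^\infty(-a,a)$. The form
\[
q(u,w)=\frac1{2\pi}\int_\R\sigma(t)\,\hat u(t)\overline{\hat w(t)}\dd t,\qquad u,w\in\Hs_a,
\]
is closed and bounded below in $L^2(-a,a)$. Its spectrum below $\sigma_\infty$ consists of isolated eigenvalues of finite multiplicity (see Section~\ref{subsec:prep}). A function $u\in\Hs_a\setminus\{0\}$ is an eigenfunction on $[-a,a]$ with eigenvalue $\nu$ when $q_\nu(u,w)=0$ for all $w\in\Hs_a$. Define
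\[
\mu_n(a)=\inf_{\substack{V\subset\Hs_a\\ \dim V=n}}\ \max_{\substack{u\in V\\ \|u\|=1}}q(u),\qquad I_n=\{a>0:\mu_n(a)<\sigma_\infty\}.
\]
For $a\in I_n$, the number $\mu_n(a)$ is the $n$th eigenvalue. If $\sigma_\infty=\infty$, then $I_n=(0,\infty)$. Eigenspaces are invariant under $x\mapsto-x$, so the eigenfunction of a simple eigenvalue is even or odd.

\begin{prop}\label{prop:basic}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}
\item The set $I_n$ is empty or an open half-line, and $\mu_n$ is continuous and strictly decreasing on it.
\item If an eigenvalue $\nu<\sigma_\infty$ on $[-a,a]$ is multiple, then it has two eigenfunctions of the form $v$ and $v'$. In particular it has both an even and an odd eigenfunction.
\end{enumerate}
\end{prop}

The continuity of $\mu_1$ for Weil's form is \cite[Theorem~1.3]{suzuki26}. The second statement is classical for integrable kernels, see \cite{eg}. We include proofs that cover the present setting. The next theorem is our first main result.

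\begin{Th}\label{th:noncross}
Assume \ref{A1} and \ref{A2}, and let $X_n$ be the set of $a\in I_n$ for which the eigenvalue $\mu_n(a)$ is multiple. Then $X_n$ has no accumulation point in $I_n$. The parity of the $n$th eigenfunction is constant on each connected component of $I_n\setminus X_n$.
\end{Th}

Let $\gamma\in L^1_{\rm loc}(\R)$ be real and even. For each $R\in\mathbb N$, the two symbols $\pm\int_{-2R}^{2R}\gamma(x)\cos(tx)\dd x$ satisfy \ref{A1} and \ref{A2} with $\sigma_\infty=0$, and they represent convolution with $\pm\gamma$ on $[-a,a]$ for $a\le R$. Theorem~\ref{th:noncross} therefore gives the following.

\begin{corol}\label{cor:kernel}
For all $a>0$ outside a countable set, every non-zero eigenvalue of the operator $f\mapsto\int_{-a}^a\gamma(\cdot-y)f(y)\dd y$ on $L^2(-a,a)$ is simple.
\end{corol}

This applies to the Karhunen--Lo\`eve eigenvalues of every real stationary process with continuous covariance.

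\begin{Rq}
For a homogeneous symbol or kernel, $X_n$ is invariant under dilations and hence empty. This recovers the simplicity results of \cite{tian,fgmp} quoted above. In general the exceptional lengths do occur. For $\sigma(t)=(t^2-1)^2$ and $a=\sqrt5\,\pi/2$, the function $v=\cos^3(x/\sqrt5)\ind_{[-a,a]}$ and its derivative are both eigenfunctions with eigenvalue $16/25$.
\end{Rq}

To study the parity of the ground state, we define for $a\in I_1$
\begin{equation}\label{eq:m}
m(a)=\inf\big\{q_{\mu_1(a)}(w)\ :\ w\in\Hs_a,\ \hat w(0)=1\big\}\ge0 .
\end{equation}
This is the analogue of the maximal mass at the origin in the classical moment problem \cite{akhiezer}.

\begin{prop}\label{prop:odd}
Assume \ref{A1} and \ref{A2}, and let $a_1<a_2$ belong to $I_1$. If there is an odd ground state on $[-b,b]$ for every $b\in[a_1,a_2]$, then
\begin{equation}\label{eq:odd}
m(a_2)\ge m(a_1)+\frac{\mu_1(a_1)-\mu_1(a_2)}{2a_2}.
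\end{equation}
\end{prop}

\subsection{Ground states of Weil's quadratic form}

In this subsection $\mu_n(a)$ denotes the $n$th eigenvalue of the form \eqref{eq:weil} on $L^2(-a,a)$.

\begin{Th}\label{th:weil}
The following statements hold unconditionally.
\begin{enumerate}
\item For each $n\ge1$, the set of $a$ for which $\mu_n(a)$ is multiple has no accumulation point in $(0,\infty)$. In particular the whole spectrum is simple for all but countably many $a$.
\item The set $\mathcal S$ of all $a>0$ satisfying \eqref{eq:ES} is open and unbounded.
\end{enumerate}
\end{Th}

The operators of \cite{ccm} are built from the restriction $QW_\lambda^N$ of $Q$ to the space $E_N$ spanned by $e^{i\pi kx/a}\ind_{[-a,a]}$, $|k|\le N$, where $\lambda=e^a$. We use two results of that paper.
\begin{itemize}
\item The union of the spaces $E_N$ is a core for $Q$ on $L^2(-a,a)$ \cite[Proposition~3.4]{ccm}.
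\item Suppose that the lowest eigenvalue of $QW^N_\lambda$ is simple with an even eigenvector. Then the Fourier transform of this eigenvector has only real zeros, and they form the spectrum of a self-adjoint operator $D_{\log}^{(\lambda,N)}$ \cite[Theorem~1.1]{ccm}.
\end{itemize}

\begin{corol}\label{cor:ccm}
Let $a\in\mathcal S$ and $\lambda=e^a$. For all sufficiently large $N$, the lowest eigenvalue of $QW_\lambda^N$ is simple with an even eigenvector. Hence the self-adjoint operators $D_{\log}^{(\lambda,N)}$ exist for these $\lambda$ and $N$, and the Fourier transform of the ground state on $[-a,a]$ has only real zeros.
\end{corol}

\begin{Rq}
The first statement of Theorem~\ref{th:weil} leaves two possibilities for the ground state: its parity is eventually constant, or it changes infinitely often. The second statement shows that in the first case the parity is even. We do not exclude the second case, and we give no bound for the gaps of $\mathcal S$.
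\end{Rq}

\subsection{Ground states for Dirichlet $L$-functions}

Let $\chi$ be a real primitive character of conductor $D\ge1$. Put $r=1/4$ if $\chi(-1)=1$ and $r=3/4$ otherwise. Put $d=1$ if $D=1$ and $d=0$ otherwise. The Weil form of $L(s,\chi)$ is
\begin{equation}\label{eq:weilchi}
\begin{aligned}
Q_\chi(u)={}&\frac1{2\pi}\int_\R\Big(\re\psi\big(r+\tfrac{it}2\big)+\log\frac D\pi\Big)|\hat u(t)|^2\dd t\\
&-2\sum_{n\ge2}\frac{\chi(n)\Lambda(n)}{\sqrt n}\,h_u(\log n)+2d\int_\R h_u(x)\cosh\frac x2\dd x .
\end{aligned}
\end{equation}
For $D=1$ it is the form \eqref{eq:weil}.

\begin{Th}\label{th:chi}
The first statement of Theorem~\ref{th:weil} holds for $Q_\chi$, and the set of $a$ satisfying \eqref{eq:ES} for $Q_\chi$ is open. If this set is bounded, then $L(s,\chi)=0$ for some real $s\in[1/2,1)$.
\end{Th}

\section{Proofs of the theorems on convolution forms}\label{sec:general}

\subsection{Some preparation}\label{subsec:prep}

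Fix $A>0$ and $\mu<\sigma_\infty$, and choose $0<\eta<\sigma_\infty-\mu$. Put $\omega=\max(\sigma-\mu,\eta)$ and $\kappa=\omega-(\sigma-\mu)$. Then $\omega$ is comparable to $1+|\sigma|$, while $\kappa$ is non-negative, continuous and compactly supported. Thus
\begin{equation}\label{eq:split}
q_\mu(u,w)=[u,w]-k(u,w),\qquad [u,w]=\frac1{2\pi}\int\omega\,\hat u\overline{\hat w},\qquad k(u,w)=\frac1{2\pi}\int\kappa\,\hat u\overline{\hat w}.
\end{equation}
We equip $\Hs_A$ with the inner product $[\cdot,\cdot]$ and its norm $\|\cdot\|_*$. The spaces $\Hs_b$, $b\le A$, are closed subspaces, and $\|u\|\le K\|u\|_*$.

If $w_j\to0$ weakly in $\Hs_A$, then $\hat w_j\to0$ pointwise and boundedly, so $k(w_j)\to0$. Hence the non-negative form $k$ is represented by a compact operator. It follows that $q_\mu$ is weakly lower semicontinuous, and that it is non-negative on a subspace of finite codimension. As $\mu<\sigma_\infty$ is arbitrary, the spectrum below $\sigma_\infty$ is discrete.

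\begin{lemma}\label{lem:spaces}
We have $\bigcap_{b>a}\Hs_b=\Hs_a$, and $\bigcup_{b<a}\Hs_b$ is dense in $\Hs_a$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For $u\in\Hs_a$ and $1<s\le2$, the functions $u(s\,\cdot)\in\Hs_{a/s}$ are bounded in $\Hs_a$ by \ref{A2}. They tend to $u$ in $L^2$ as $s\downarrow1$, hence weakly in $\Hs_a$. The weak closure of a subspace equals its norm closure.
\end{proof}

Let $0<b_0<A$, and fix $\phi\in C_c^\infty(-b_0,b_0)$ with $\hat\phi(0)=1$. Define
\[
(Jw)(x)=\int_{-\infty}^x\big(w(y)-\hat w(0)\phi(y)\big)\dd y .
\]
If $\hat w(0)=0$, then $Jw$ is the compactly supported primitive of $w$ and does not depend on $\phi$.

\begin{lemma}\label{lem:J}
The operator $J$ is compact on $\Hs_A$ and maps $\Hs_b$ into itself for $b_0\le b\le A$. If $u,w\in\Hs_A$ and $\hat u(0)=0$, then for every real $\nu$
\begin{equation}\label{eq:ibp}
q_\nu\big(Ju,\,w-\hat w(0)\phi\big)=-q_\nu(u,Jw).
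\end{equation}
\end{lemma}

\begin{proof}
If $w\in\Hs_b$ with $b\ge b_0$, then $Jw$ is supported in $[-b,b]$. We have $it\,\widehat{Jw}=\hat w-\hat w(0)\hat\phi$, so for every $T>0$
\[
\|Jw\|_*^2\le\frac1{2\pi}\|Jw\|_{L^1}^2\int_{-T}^T\omega+T^{-2}\|w-\hat w(0)\phi\|_*^2 .
\]
Thus $J$ is bounded on $\Hs_b$. If $w_j\to0$ weakly, then $Jw_j\to0$ pointwise and boundedly, hence in $L^1$. Letting $j\to\infty$ and then $T\to\infty$ gives $\|Jw_j\|_*\to0$. Finally, \eqref{eq:ibp} follows by moving the factor $it$ from one argument to the other in the integral that defines $q_\nu$.
\end{proof}

In particular, let $u$ be an eigenfunction on $[-b,b]$ with eigenvalue $\nu$ and with $\hat u(0)=0$. Then the right side of \eqref{eq:ibp} vanishes for $w\in\Hs_b$, so
\begin{equation}\label{eq:prim}
q_\nu(Ju,w)=c(u)\,\hat w(0)\quad\text{for all }w\in\Hs_b,\qquad\text{where }c(u)=q_\nu(Ju,\phi).
\end{equation}

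\subsection{Proof of Proposition~\ref{prop:basic}}

The function $\mu_n$ is non-increasing, and it is left continuous by the density in Lemma~\ref{lem:spaces}. So $I_n$ is empty or an open half-line.

We prove right continuity at $a\in I_n$, using \eqref{eq:split} with $\mu=\mu_n(a)$ and $A=a+1$. Suppose that $\mu_n(b_j)\le\mu-\varepsilon$ for some $\varepsilon>0$ and some $b_j\downarrow a$. Let $L_j$ be an $L^2$-isometry from $\R^n$ onto the span of the first $n$ eigenfunctions on $[-b_j,b_j]$. Then $q_\mu(L_jx)\le-\varepsilon|x|^2$, and therefore $\|L_jx\|_*^2\le k(L_jx)\le K|x|^2$. Along a subsequence, $L_jx$ converges weakly to $Lx$ for every $x$, where $L:\R^n\to\Hs_a$ is linear. By lower semicontinuity $q_\mu(Lx)\le-\varepsilon|x|^2$. So $q_\mu$ is negative definite on an $n$-dimensional subspace of $\Hs_a$, which contradicts $\mu_n(a)=\mu$.

Next suppose that $\mu_n(a)=\mu_n(b)=\nu<\sigma_\infty$ with $a<b$. In the span of the first $n$ eigenfunctions on $[-a,a]$, choose $u\ne0$ that is $L^2$-orthogonal to the first $n-1$ eigenfunctions on $[-b,b]$. Since $q(u)\le\nu\|u\|^2$, the function $u$ is an eigenfunction on $[-b,b]$ with eigenvalue $\nu$. The form $q$ is translation invariant. Hence each translate $u(\cdot-y)$ with $|y|\le(b-a)/2$ is an eigenfunction on the interval of half-length $(a+b)/2$, with the same eigenvalue. These translates are linearly independent, as one sees from their Fourier transforms. This contradicts finite multiplicity, so $\mu_n$ is strictly decreasing.

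For the second statement, let $E$ be the eigenspace, with $\dim E\ge2$. By \eqref{eq:prim}, it suffices to find $u\in E\setminus\{0\}$ with $\hat u(0)=0$ and $c(u)=0$, for then $v=Ju\in E$. There are two cases.
\begin{itemize}
\item If every element of $E$ has integral zero, take $u\neq0$ in the kernel of the linear functional $c$ on $E$.
\item Otherwise choose $w\in E$ with $\hat w(0)\ne0$, and $u\in E\setminus\{0\}$ with $\hat u(0)=0$. Then \eqref{eq:prim} gives $c(u)\hat w(0)=q_\nu(Ju,w)=0$.
\end{itemize}
Finally, the even part or the odd part of $v$ is non-zero. This part and its derivative both lie in $E$, and they have opposite parities. \qed

\subsection{A variation formula without boundary values}\label{subsec:var}

Fix $a\in I_n$. Put $\mu=\mu_n(a)$, and let $E\subset\Hs_a$ be the corresponding eigenspace. We use Section~\ref{subsec:prep} with this $\mu$, with $A=a+1$ and with $b_0=a/2$. Let $b_j\in I_n\cap[b_0,A]$ tend to $a$ strictly monotonically, and put
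\[
\nu_j=\mu_n(b_j),\qquad\delta_j=|\nu_j-\mu| .
\]
By Proposition~\ref{prop:basic}, $\delta_j>0$ and $\delta_j\to0$.

Let $G_j$ be the orthogonal complement, for $[\cdot,\cdot]$, of the smaller of the spaces $\Hs_a$, $\Hs_{b_j}$ in the larger one. By Lemma~\ref{lem:spaces}, every bounded sequence $g_j\in G_j$ tends weakly to $0$. Indeed, if $b_j\downarrow a$, a weak limit point lies in $\Hs_a$ and is orthogonal to it. If $b_j\uparrow a$, it lies in $\Hs_a$ and is orthogonal to a dense subspace. Consequently, for any sequence $g_j\in G_j$ and any fixed compact operator $T$,
\begin{equation}\label{eq:small}
k(g_j)=o(\|g_j\|_*^2),\qquad\|Tg_j\|_*=o(\|g_j\|_*).
\end{equation}

We define the \emph{defect} $e_j(u)\in G_j$ as follows.
\begin{itemize}
\item If $b_j>a$ and $u\in\Hs_{b_j}$, then $e_j(u)$ is the orthogonal projection of $u$ on $G_j$.
\item If $b_j<a$ and $u$ is an eigenfunction on $[-b_j,b_j]$ with eigenvalue $\nu_j$, then $e_j(u)\in\Hs_a$ is defined by
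\[
[e_j(u),w]=q_{\nu_j}(u,w)\qquad\text{for all }w\in\Hs_a .
\]
It lies in $G_j$ because the right side vanishes for $w\in\Hs_{b_j}$.
\end{itemize}

\begin{lemma}\label{lem:var}
Let $u_j$ be any eigenfunctions on $[-b_j,b_j]$ with eigenvalues $\nu_j$ and with $\|u_j\|=1$. Then
\begin{equation}\label{eq:hadamard}
\|e_j(u_j)\|_*^2=(1+o(1))\,\delta_j ,
\end{equation}
and the distance from $u_j$ to $E$ in $\Hs_A$ tends to $0$.
\end{lemma}

\begin{proof}
We drop the index $j$, and write $e=e_j(u_j)$, $y=u-e\in\Hs_a$ and $\varepsilon=\nu_j-\mu$. Note that $q_\mu(u)=\varepsilon$.

If $b_j>a$, then $\varepsilon=-\delta$ and $q_\mu(u,w)=\varepsilon\langle u,w\rangle$ for all $w\in\Hs_{b_j}$. Moreover $[e,w]=0$ for $w\in\Hs_a$. If $b_j<a$, then $\varepsilon=\delta$ and $q_\mu(u,w)=\varepsilon\langle u,w\rangle+[e,w]$ for all $w\in\Hs_a$. In both cases \eqref{eq:split} gives
\begin{equation}\label{eq:y}
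q_\mu(y,w)=\varepsilon\langle u,w\rangle+k(e,w)\qquad\text{for all }w\in\Hs_a .
\end{equation}
Expanding $q_\mu(u-e)$ with the same relations, we also get
\begin{equation}\label{eq:yy}
q_\mu(y)=\pm\big(\|e\|_*^2-\delta\big)-2\varepsilon\langle u,e\rangle-k(e),
\end{equation}
where the sign is $+$ if $b_j>a$ and $-$ if $b_j<a$.

On $\Hs_a$, the form $q_\mu$ is represented by the identity minus a compact self-adjoint operator, and its kernel is $E$. Write $y=y^0+y^1$ with $y^0\in E$ and $y^1$ orthogonal to $E$. By the Fredholm alternative, \eqref{eq:y} and \eqref{eq:small},
\[
\|y^1\|_*\le K\big(\delta+k(e)^{1/2}\big)=O(\delta)+o(\|e\|_*).
\]
Hence $q_\mu(y)=q_\mu(y^1)=O(\delta^2)+o(\|e\|_*^2)$. We also have
\[
|\varepsilon\langle u,e\rangle|\le K\delta\|e\|_*\le K\delta^{1/2}\big(\delta+\|e\|_*^2\big).
\]
Thus \eqref{eq:yy} reads $\|e\|_*^2-\delta=o(\delta)+o(\|e\|_*^2)$, which is \eqref{eq:hadamard}. Finally $u-y^0=y^1+e\to0$.
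\end{proof}

Formula \eqref{eq:hadamard} plays the role of the endpoint formula of \cite{rao}. As in \cite{tian}, it is important that it holds for every normalized eigenfunction. The next lemma shows that primitives behave differently.

\begin{lemma}\label{lem:gain}
In Lemma~\ref{lem:var}, suppose also that $\hat u_j(0)=0$, and put $v_j=Ju_j$. In the case $b_j<a$, suppose that $v_j$ is an eigenfunction on $[-b_j,b_j]$ with eigenvalue $\nu_j$. Then
\[
\liminf_{j\to\infty}\|v_j\|>0\qquad\text{and}\qquad\|e_j(v_j)\|_*^2=o(\delta_j).
\]
\end{lemma}

\begin{proof}
Since $E$ has finite dimension, Lemma~\ref{lem:var} shows that every subsequence of $(u_j)$ has a further subsequence converging to some $u\in E$. We have $\|u\|=1$ and $\hat u(0)=0$. Along this subsequence $v_j\to Ju$, and $Ju\ne0$ because $(Ju)'=u$. This proves the first assertion.

Put $e=e_j(u_j)$. If $b_j>a$, then $v_j=J(u_j-e)+Je$, and the first term lies in $\Hs_a$. Hence $\|e_j(v_j)\|_*\le\|Je\|_*$.

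If $b_j<a$, then $q_{\nu_j}(v_j,\phi)=0$. So for $w\in\Hs_a$, formula \eqref{eq:ibp} gives
\[
[e_j(v_j),w]=q_{\nu_j}\big(v_j,w-\hat w(0)\phi\big)=-q_{\nu_j}(u_j,Jw)=-[e,Jw].
\]
Hence $e_j(v_j)=-J^*e$, where $J^*$ is the adjoint of $J$ on $\Hs_a$.

Both $J$ and $J^*$ are compact and independent of $j$. The second assertion now follows from \eqref{eq:small} and \eqref{eq:hadamard}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:noncross}}

Suppose that $X_n$ accumulates at $a\in I_n$, and take $b_j\in X_n$ tending to $a$ strictly monotonically. By Proposition~\ref{prop:basic}, the eigenvalue $\nu_j=\mu_n(b_j)$ has eigenfunctions $v_j$ and $u_j=v_j'$. We normalize them by $\|u_j\|=1$. Then $\hat u_j(0)=0$ and $v_j=Ju_j$. Lemma~\ref{lem:var}, applied to $v_j/\|v_j\|$, gives
\[
\|e_j(v_j)\|_*^2=(1+o(1))\,\delta_j\|v_j\|^2 .
\]
As $\delta_j>0$, this contradicts Lemma~\ref{lem:gain}.

Now let $a\in I_n\setminus X_n$, so that $E$ is spanned by one function of definite parity. A normalized function of the opposite parity is at $L^2$-distance $1$ from $E$. By Lemma~\ref{lem:var}, the $n$th eigenfunction therefore has the same parity at all points near $a$. \qed

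\subsection{Proof of Proposition~\ref{prop:odd}}

For $b\in I_1$, write $B_b=q_{\mu_1(b)}$. This form is non-negative on $\Hs_b$. By \eqref{eq:m} and homogeneity,
\begin{equation}\label{eq:mineq}
B_b(w)\ge m(b)\,\hat w(0)^2\qquad\text{for all }w\in\Hs_b .
\end{equation}

\paragraph{The extremal function.}
Let $u$ be an odd ground state on $[-b,b]$. Then $\hat u(0)=0$, and we claim that $v=Ju$ satisfies
\begin{equation}\label{eq:extremal}
B_b(v,w)=m(b)\,\hat v(0)\hat w(0)\qquad\text{for all }w\in\Hs_b .
\end{equation}
By \eqref{eq:prim} we have $B_b(v,w)=c\,\hat w(0)$ for a constant $c$. If $\hat v(0)=0$, then $B_b(v)=0$, and both sides of \eqref{eq:extremal} vanish by the Cauchy--Schwarz inequality. Otherwise we may rescale so that $\hat v(0)=1$. For every $w\in\Hs_b$ with $\hat w(0)=1$ we then have $B_b(v,w-v)=0$, so $B_b(w)=c+B_b(w-v)$. Hence $c=m(b)$, which proves the claim.

\paragraph{Increase to the right.}
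Fix $a\in[a_1,a_2)$ and take $b_j\downarrow a$ in $(a,a_2]$. We use Section~\ref{subsec:var} with $n=1$. Let $u_j$ be a normalized odd ground state on $[-b_j,b_j]$, and write
\[
v_j=Ju_j=z_j+f_j,\qquad z_j\in\Hs_a,\quad f_j=e_j(v_j).
\]
By Lemma~\ref{lem:gain}, $\|f_j\|_*^2=o(\delta_j)$ and $\liminf\|z_j\|>0$.

Consider the form $C_j(w)=B_{b_j}(w)-m(b_j)\hat w(0)^2$ on $\Hs_{b_j}$. By \eqref{eq:extremal}, $v_j$ lies in its kernel. Since $m(b_j)\ge0$, it follows that
\[
C_j(z_j)=C_j(f_j)\le B_{b_j}(f_j)\le K\|f_j\|_*^2=o(\delta_j).
\]
On the other hand $B_{b_j}(z_j)=B_a(z_j)+\delta_j\|z_j\|^2$. So \eqref{eq:mineq} at the point $a$ gives
\[
C_j(z_j)\ge\big(m(a)-m(b_j)\big)\hat z_j(0)^2+\delta_j\|z_j\|^2 .
\]
Combining the two inequalities, we obtain
\[
\big(m(b_j)-m(a)\big)\hat z_j(0)^2\ge(1-o(1))\,\delta_j\|z_j\|^2 .
\]
The right side is positive for large $j$, and $\hat z_j(0)^2\le2a\|z_j\|^2$. As $a<a_2$, we conclude that for large $j$
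\begin{equation}\label{eq:right}
m(b_j)-m(a)\ge(1-o(1))\frac{\delta_j}{2a}>\frac{\mu_1(a)-\mu_1(b_j)}{2a_2}.
\end{equation}

\paragraph{Conclusion.}
Put $F(b)=m(b)+\mu_1(b)/(2a_2)$. By the density in Lemma~\ref{lem:spaces}, the infimum defining $m(a)$ may be restricted to functions that lie in $\Hs_b$ for some $b<a$. Since $\mu_1$ is continuous, this gives
\[
\limsup_{b\uparrow a}F(b)\le F(a)\qquad\text{for all }a\in(a_1,a_2].
\]
Therefore the set $\{b\in[a_1,a_2]:F(b)\ge F(a_1)\}$ contains its supremum. By \eqref{eq:right}, this supremum cannot be smaller than $a_2$. So $F(a_2)\ge F(a_1)$, which is \eqref{eq:odd}. \qed

\section{Proofs of the theorems on Weil's form}\label{sec:arith}

\subsection{Proof of Theorems~\ref{th:weil} and~\ref{th:chi}}

Since $\zeta(s)<0$ for $0<s<1$, Theorem~\ref{th:weil} is the case $D=1$ of Theorem~\ref{th:chi}. We prove the latter.

\paragraph{Reduction to a symbol.}
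Let $R>0$. If $u$ is supported in $[-R,R]$, then $h_u$ vanishes outside $(-2R,2R)$, and $h_u(x)=\frac1{2\pi}\int|\hat u(t)|^2\cos(tx)\dd t$. So on such functions $Q_\chi$ is the form $q$ with symbol
\[
\begin{aligned}
\sigma_R(t)={}&\re\psi\big(r+\tfrac{it}2\big)+\log\frac D\pi-2\sum_{n\le e^{2R}}\frac{\chi(n)\Lambda(n)}{\sqrt n}\cos(t\log n)\\
&+2d\int_{-2R}^{2R}\cosh\frac x2\,\cos(tx)\dd x .
\end{aligned}
\]
This function is even and continuous, and $\sigma_R(t)-\log(2+|t|)$ is bounded. Thus \ref{A1} and \ref{A2} hold with $\sigma_\infty=\infty$. The space $\Hs_a$ is the set of $u\in L^2(-a,a)$ on which $Q_\chi$ is finite, and it contains $\ind_{[-a,a]}$. The objects $\Hs_a$, $\mu_n(a)$ and $m(a)$ do not depend on the choice of $R\ge a$.

As $R$ is arbitrary, Theorem~\ref{th:noncross} gives the statement on multiple eigenvalues. It also shows that the set of $a$ satisfying \eqref{eq:ES} is a union of components of $(0,\infty)\setminus X_1$, and hence is open.

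\paragraph{A lower bound when the ground state stays odd.}
Suppose that \eqref{eq:ES} fails for all $a\ge a_0$. For each such $a$ there is an odd ground state. This is clear if $\mu_1(a)$ is simple, and it follows from Proposition~\ref{prop:basic} if $\mu_1(a)$ is multiple. Put $a_1=a_0+1$. Since $\mu_1$ is strictly decreasing, Proposition~\ref{prop:odd} on $[a_0,a_1]$ gives $m(a_1)>0$.

Define
\[
\Psi(\ell)=Q_\chi\big(\ind_{[-\ell/2,\ell/2]}\big),\qquad\ell>0 .
\]
For $a>a_1$, apply Proposition~\ref{prop:odd} on $[a_1,a]$, and test \eqref{eq:m} with $w=(2a)^{-1}\ind_{[-a,a]}$. This gives
\[
m(a_1)+\frac{\mu_1(a_1)-\mu_1(a)}{2a}\le m(a)\le\frac{\Psi(2a)}{4a^2}-\frac{\mu_1(a)}{2a}.
\]
The two terms containing $\mu_1(a)$ cancel, so we need no information on its sign or size. We obtain
\begin{equation}\label{eq:growth}
\Psi(\ell)\ge m(a_1)\,\ell^2+\mu_1(a_1)\,\ell\qquad\text{for all }\ell>2a_1 .
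\end{equation}

\paragraph{Existence of a real zero.}
Let
\[
\xi_\chi(s)=\big(s(s-1)\big)^d\,(D/\pi)^{s/2}\,\Gamma\Big(r+\frac{s-1/2}2\Big)L(s,\chi)
\]
be the completed $L$-function. It is entire and does not vanish for real $s\ge1$. We show in Appendix~\ref{app} that
\begin{equation}\label{eq:laplace}
\int_0^\infty\Psi(\ell)e^{-z\ell}\dd\ell=\frac2{z^2}\,\frac{\xi_\chi'}{\xi_\chi}\Big(\frac12+z\Big)\qquad\text{for }\re z>\frac12 .
\end{equation}
For $D=1$, the function $-\Psi/2$ is Suzuki's screw function. In that case \eqref{eq:laplace}, and the idea of drawing conclusions from the sign of $\Psi$, are found in \cite{suzuki23}.

We recall Landau's theorem \cite[Chapter~II, Theorem~5b]{widder}. If a locally integrable function on $[0,\infty)$ is eventually non-negative and its Laplace transform has a finite abscissa of convergence $z_c$, then the transform has no holomorphic continuation to a neighbourhood of $z_c$.

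Assume that $L(s,\chi)\ne0$ for $1/2\le s<1$. Then the right side of \eqref{eq:laplace} is holomorphic near every point of $(0,\infty)$, and it is $O(z^{-2})$ as $z\downarrow0$. By \eqref{eq:growth}, $\Psi$ is eventually positive. Landau's theorem therefore shows that the integral in \eqref{eq:laplace} converges for $\re z>0$, and the identity extends to all $z>0$. But \eqref{eq:growth} also gives
\[
\int_0^\infty\Psi(\ell)e^{-z\ell}\dd\ell\ge2m(a_1)z^{-3}-O(z^{-2})\qquad\text{as }z\downarrow0 .
\]
Since $m(a_1)>0$, this is a contradiction. Hence $L(s,\chi)$ vanishes somewhere in $[1/2,1)$. \qed

\subsection{Proof of Corollary~\ref{cor:ccm}}

Let $a\in\mathcal S$, and let $u$ be a normalized ground state. By the core property, the lowest eigenvalue of $QW_\lambda^N$ tends to $\mu_1(a)$, so it is smaller than $\mu_2(a)$ for large $N$. By the min-max principle, the second eigenvalue of $QW_\lambda^N$ is at least $\mu_2(a)$. Hence the lowest one is simple. As $E_N$ is invariant under reflection, its normalized eigenvector $u^N$ is even or odd.

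Since $Q(u^N)\to\mu_1(a)<\mu_2(a)$, we have $u^N\to u$ in $L^2$ after a choice of signs. So $u^N$ is even for large $N$, and \cite[Theorem~1.1]{ccm} applies. The entire functions $\widehat{u^N}$ have only real zeros and converge locally uniformly to $\hat u\not\equiv0$. By Hurwitz's theorem $\hat u$ has only real zeros. \qed

\appendix
\section{Proof of \eqref{eq:laplace}}\label{app}

For $u=\ind_{[-\ell/2,\ell/2]}$ we have $h_u(x)=(\ell-|x|)_+$ and $|\hat u(t)|^2=2t^{-2}(1-\cos\ell t)$. For real $z>0$,
\[
\int_0^\infty h_u(x)e^{-z\ell}\dd\ell=\frac{e^{-z|x|}}{z^2},\qquad
\int_0^\infty|\hat u(t)|^2e^{-z\ell}\dd\ell=\frac1{z^2}\,\frac{2z}{z^2+t^2}.
\]
Let $z>1/2$. Both integrands are non-negative and the resulting sums and integrals converge absolutely, so we may integrate \eqref{eq:weilchi} term by term. Thus $z^2\int_0^\infty\Psi(\ell)e^{-z\ell}\dd\ell$ is the sum of the three quantities
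\begin{align*}
\frac1\pi\int_\R\Big(\re\psi\big(r+\tfrac{it}2\big)+\log\frac D\pi\Big)\frac{z\dd t}{z^2+t^2}&=\psi\Big(r+\frac z2\Big)+\log\frac D\pi,\\
-2\sum_{n\ge2}\frac{\chi(n)\Lambda(n)}{n^{1/2+z}}&=2\,\frac{L'}{L}\Big(\frac12+z,\chi\Big),\\
2d\int_\R e^{-z|x|}\cosh\frac x2\dd x&=2d\Big(\frac1{z-1/2}+\frac1{z+1/2}\Big).
\end{align*}
The first line is Poisson's formula for $s\mapsto\psi(r+s/2)$, which is holomorphic and $O(\log(2+|s|))$ on $\re s\ge0$. The three right sides add up to $2(\xi_\chi'/\xi_\chi)(\frac12+z)$. This proves \eqref{eq:laplace} for real $z>1/2$, and analytic continuation gives it for $\re z>1/2$. \qed

\end{document}
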